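\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the functional limit theorem\\ for locally perturbed random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A centered random walk on the integers is modified on a finite
interval, the membrane, which it is unable to jump over. From each point of
the membrane it makes a jump with an arbitrary integrable distribution.
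Iksanov and Pilipenko showed that the diffusive scaling limit is a skew
Brownian motion, and they computed its parameter. We give a short proof of
their theorem by convergence of generators. A function in the domain of the
limit generator is a smooth function plus a multiple of $e^{-|y|}$. We
replace the corner of $e^{-|y|}$ by a function which is harmonic for the walk
off the membrane, and then solve one finite linear system on the membrane.
The solvability condition for this system yields the formula for the
parameter.
\end{abstract}

\section{Introduction and main result}

Throughout, $\Rightarrow$ stands for weak convergence in the space
$D=D[0,\infty)$ of c\`adl\`ag functions with the $J_1$-topology.

Let $\xi$ be an integer-valued random variable with $\me\xi=0$ and
$\me\xi^2=\sigma^2\in(0,\infty)$. By Donsker's theorem, the random walk with
steps distributed as $\xi$ converges under diffusive scaling to $\sigma W$,
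where $W$ is a Brownian motion. This limit may change if the step
distribution is altered at finitely many sites.

To be specific, take $m\in\mn$ and call $A:=\{-m,\ldots,m\}$ the membrane.
Given integer-valued random variables $\eta_j$, $j\in A$, let
$(X(k))_{k\geq0}$ be the Markov chain on $\mz$ with an arbitrary fixed
initial state and transition probabilities
$$
p_{xy}:=\begin{cases}
\mmp\{\xi=y-x\}, & x\notin A,\\
\mmp\{\eta_x=y-x\}, & x\in A.
\end{cases}
$$
We assume that $X$ is irreducible and that
\begin{equation}\label{ass}
|\xi|\leq 2m+1\ \text{ a.s.},\qquad \me|\eta_j|<\infty\ \text{ for all }j\in A.
\end{equation}
A centered nondegenerate random walk is a.s.\ unbounded in both directions,
and a step of length at most $2m+1$ cannot pass over $A$. Hence the times
$$
\tau:=\inf\{k\geq0: X(k)\in A\},\qquad \alpha_1:=\inf\{k\geq1: X(k)\in A\}
$$
are a.s.\ finite for every initial state. The positions of $X$ at its
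successive visits to $A$ form an irreducible Markov chain with transition
matrix $Q(i,j):=\mmp_i\{X(\alpha_1)=j\}$, $i,j\in A$. Let $\pi$ be its
stationary distribution; all $\pi_j$ are positive. Writing $\me_\pi$ for the
expectation when $X(0)$ has distribution $\pi$, put
$$
a:=\me_\pi\big(X(1)-X(\alpha_1)\big),\qquad b:=\me_\pi\big|X(1)-X(\alpha_1)\big|.
$$
Here $b<\infty$ by \eqref{ass}, and $b>0$ because the chain can leave $A$.
Also,
\begin{equation}\label{a}
a=\me_\pi\big(X(1)-X(0)\big)=\sum_{j\in A}\pi_j\,\me\eta_j,
\end{equation}
since $X(\alpha_1)$ has distribution $\pi$ whenever $X(0)$ does.

The \emph{skew Brownian motion} $W_\gamma$ with parameter $\gamma\in[-1,1]$
is the continuous Markov process which starts at $0$ and has transition
density
\begin{equation}\label{dens}
p_t(x,y)=\varphi_t(x-y)+\gamma\sign(y)\,\varphi_t(|x|+|y|),\qquad
\varphi_t(x):=\frac{e^{-x^2/2t}}{\sqrt{2\pi t}};
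\end{equation}
see the survey \cite{Lejay}. Our aim is a new proof of the following result,
which is Theorem~1.1 of Iksanov and Pilipenko \cite{IP}.

\begin{thm}\label{main}
If $X$ is irreducible and \eqref{ass} holds, then
$$
\frac{X([n\,\cdot])}{\sqrt n}\ \Rightarrow\ \sigma W_\gamma,\quad n\to\infty,
\qquad\text{where}\quad
\gamma=\frac ab=\frac{\me_\pi\big(X(1)-X(\alpha_1)\big)}{\me_\pi\big|X(1)-X(\alpha_1)\big|}.
$$
\end{thm}

\begin{rem}
The proof applies without change to $m=0$. Then $\gamma=\me\eta_0/\me|\eta_0|$,
the value stated by Harrison and Shepp \cite{HS}.
\end{rem}

We now compare our argument with earlier work. Walks with unit steps off the
membrane were studied in \cite{HS,MZ,PPr}. The proof of Theorem~\ref{main} in
\cite{IP} bounds the time spent in $A$, establishes tightness of a
six-dimensional process, compares its two nondecreasing components by a law
of large numbers, and concludes with a martingale characterization of
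$W_\gamma$. Pavlyukevich and Pilipenko \cite{PaP} developed this method to
cover unbounded steps and star graphs, which we do not consider; see also the
monograph \cite{IMPS}. The recent survey \cite{Pil} presents another proof,
in which the limit is assembled from time-changed reflected Brownian motions.
Related models are treated in \cite{NP} by renewal theory and in \cite{DG} by
martingales built from harmonic functions.

The proof below involves no estimates of paths or sojourn times, no local
times and no ergodic theorem. Its one non-elementary ingredient is the
textbook Trotter--Kurtz criterion for convergence of Markov chains to a Feller
process. The idea of verifying such a criterion with corrected test functions
goes back at least to Kurtz \cite{Kurtz}, and correctors at an interface
appear in \cite{HM}. The closest works in method are \cite{EFJP,EFM}, where
convergence of generators is used for nearest-neighbour walks modified at the
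origin. Resolvents are used for kindred problems in \cite{BP,DIP}, and it is
remarked in \cite{PPr} that semigroup theory could handle the case of unit
steps. Our contribution is the choice of test functions in
Section~\ref{analysis}, which deals at once with a membrane of any size,
non-unit steps and merely integrable $\eta_j$.

Section~\ref{decomp} contains the criterion and three elementary lemmas.
Theorem~\ref{main} is deduced from them in Section~\ref{analysis}. The lemmas
are proved in the Appendix.

\section{Proof of Theorem \ref{main}}

\subsection{Decomposition of test functions}\label{decomp}

Put $\ve=\ve_n:=1/(\sigma\sqrt n)$. For $F:\mr\to\mr$ define
$F^\ve:\mz\to\mr$ by $F^\ve(x):=F(\ve x)$. For $h:\mz\to\mr$ of at most linear
growth, set
$$
\Delta h(x):=\me_x h(X(1))-h(x),\qquad \pi(h):=\sum_{j\in A}\pi_jh(j).
$$
We write $\|\cdot\|$ for the supremum norm and $C_0$ for the space of
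continuous functions on $\mr$ vanishing at infinity. A transition semigroup is
called Feller if it maps $C_0$ into itself and is strongly continuous there.

The criterion we need is the combination of Theorems 1.6.5 and 4.2.12 in
\cite{EK}, taken with state space $\mz$, embedding $x\mapsto\ve x$ and time
step $1/n$. It is valid for any Markov chain $X$ on $\mz$ with a fixed initial
state.

\begin{prop}[Trotter--Kurtz]\label{TK}
Let $Z$ be a Markov process with paths in $D$ and $Z(0)=0$, whose semigroup is
Feller with generator $L$. Suppose that for each $f\in\Dom(L)$ there are
bounded functions $f_n:\mz\to\mr$ such that
\begin{equation}\label{goal}
\|f_n-f^\ve\|\to0\quad\text{and}\quad \|n\Delta f_n-(Lf)^\ve\|\to0,\qquad n\to\infty.
\end{equation}
Then $\ve X([n\,\cdot])\Rightarrow Z$.
\end{prop}

We shall take $Z=W_\gamma$. The obvious choice $f_n=f^\ve$ fails, because
$n\Delta f^\ve$ is in general of order $\sqrt n$ at sites in or near the
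membrane. To repair it, we first split $f$ into a smooth part and a corner.
Let
$$
\kappa(y):=e^{-|y|},\qquad
\cC:=\{F\in C^2(\mr):\ F'\text{ is bounded and }F''\in C_0\}.
$$

\begin{lem}\label{gen}
The semigroup of $W_\gamma$ is Feller. If $L$ is its generator and
$f\in\Dom(L)$, then there is a bounded $u\in\cC$ such that
$$
f=u+c\kappa\quad\text{and}\quad Lf=\tfrac12(u''+c\kappa),\qquad\text{where }c:=\gamma u'(0).
$$
\end{lem}

Smooth functions are handled by Taylor's formula.

\begin{lem}\label{taylor}
Let $F\in\cC$. Then, as $n\to\infty$,

\noindent (a) $\sup_{x\notin A}\big|n\Delta F^\ve(x)-\tfrac12F''(\ve x)\big|\to0$;

\noindent (b) $\ve^{-1}\Delta F^\ve(j)\to F'(0)\,\me\eta_j$ for each $j\in A$.
\end{lem}

The last lemma provides a discrete substitute for $|x|$, and a way of changing
$\Delta f_n$ on the membrane without changing it elsewhere.

\begin{lem}\label{harm}
(a) The function $V(x):=\me_x|x-X(\tau)|$, $x\in\mz$, satisfies
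$$
\big|V(x)-|x|\big|\leq m,\qquad \Delta V=0\ \text{ off }A,\qquad \pi(\Delta V)=b.
$$

\noindent (b) There is a constant $K$ with the following property. For each
$r:A\to\mr$ with $\pi(r)=0$ there is $\psi:\mz\to\mr$ such that
$$
\|\psi\|\leq K\|r\|,\qquad \Delta\psi=0\ \text{ off }A,\qquad \Delta\psi=r\ \text{ on }A.
$$
\end{lem}

\subsection{Analysis of the functions $f_n$}\label{analysis}

Let $\gamma=a/b$ and fix $f=u+c\kappa\in\Dom(L)$ as in Lemma~\ref{gen}. We
shall obtain \eqref{goal} with
$$
f_n:=u^\ve+c_nv_n+\psi_n,
$$
where $v_n$ is close to $\kappa^\ve$, the number $c_n$ is close to $c$, and
$\psi_n$ is small. It suffices to define these for large $n$.

\medskip
\noindent{\sc Choice of $v_n$.} The function $w(y):=\kappa(y)+|y|$ has
derivative $w'(y)=\sign(y)(1-e^{-|y|})$. Thus $w\in\cC$, $w'(0)=0$ and
$w''=\kappa$. In the identity $\kappa^\ve(x)=w^\ve(x)-\ve|x|$ we replace $|x|$
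by $V(x)$, that is, we set
$$
v_n:=w^\ve-\ve V.
$$
By Lemma~\ref{harm}(a) and Lemma~\ref{taylor}(a),
\begin{equation}\label{off}
\|v_n-\kappa^\ve\|\leq m\ve,\qquad
\sup_{x\notin A}\big|n\Delta v_n(x)-\tfrac12\kappa(\ve x)\big|\to0.
\end{equation}
On the membrane, Lemma~\ref{taylor}(b) gives
\begin{equation}\label{on}
\ve^{-1}\Delta u^\ve(j)\to u'(0)\,\me\eta_j,\qquad
\ve^{-1}\Delta v_n(j)\to-\Delta V(j),\qquad j\in A.
\end{equation}

\medskip
\noindent{\sc Choice of $c_n$.} Averaging \eqref{on} with respect to $\pi$ and
using \eqref{a} and Lemma~\ref{harm}(a), we get
$$
\ve^{-1}\pi(\Delta u^\ve)\to a\,u'(0),\qquad \ve^{-1}\pi(\Delta v_n)\to-b\neq0.
$$
Hence, for large $n$, there is a unique number $c_n$ such that
\begin{equation}\label{cn}
\pi(\Delta u^\ve)+c_n\,\pi(\Delta v_n)=n^{-1}Lf(0).
\end{equation}
Divide \eqref{cn} by $\ve$. Since $n\ve\to\infty$, we find that
$$
c_n\to\frac ab\,u'(0)=\gamma u'(0)=c.
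$$
This is the only place where the value of $\gamma$ is used.

\medskip
\noindent{\sc Choice of $\psi_n$.} Define
$$
r_n(j):=n^{-1}Lf(0)-\Delta u^\ve(j)-c_n\Delta v_n(j),\qquad j\in A.
$$
Then $\pi(r_n)=0$ by \eqref{cn}, and $\|r_n\|\to0$ by \eqref{on}.
Lemma~\ref{harm}(b) provides $\psi_n$ with $\|\psi_n\|\to0$, $\Delta\psi_n=0$
off $A$ and $\Delta\psi_n=r_n$ on $A$.

\medskip
\noindent{\sc Proof of \eqref{goal}.} The function $f_n$ is bounded, and by
\eqref{off}
$$
\|f_n-f^\ve\|\leq|c_n|\,m\ve+|c_n-c|+\|\psi_n\|\to0.
$$
Uniformly in $x\notin A$, Lemma~\ref{taylor}(a) and \eqref{off} give
\begin{align*}
n\Delta f_n(x)&=n\Delta u^\ve(x)+c_n\,n\Delta v_n(x)\\
&=\tfrac12u''(\ve x)+\tfrac12c\,\kappa(\ve x)+o(1)=Lf(\ve x)+o(1).
\end{align*}
For each of the finitely many $j\in A$, the choice of $\psi_n$ and the
continuity of $Lf$ give
$$
n\Delta f_n(j)=Lf(0)=Lf(\ve j)+o(1).
$$
Thus \eqref{goal} holds. By Proposition~\ref{TK},
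$X([n\,\cdot])/(\sigma\sqrt n)\Rightarrow W_\gamma$, which is the assertion of
Theorem~\ref{main}.\qed

\section{Appendix}

Lemma~\ref{gen} restates the known description of the generator of $W_\gamma$
(see \cite{Lejay,Pil}). We derive it directly from \eqref{dens}.

\begin{proof}[Proof of Lemma \ref{gen}]
For $g\in C_0$, define $\tilde g\in C_0$ by $\tilde g(y):=g(y)-g(-y)$ for
$y>0$ and $\tilde g(y):=0$ for $y\leq0$. By \eqref{dens}, the semigroup of
$W_\gamma$ is
$$
T_tg(x)=(\varphi_t*g)(x)+\gamma\,(\varphi_t*\tilde g)(-|x|).
$$
This function lies in $C_0$ and converges uniformly to
$g(x)+\gamma\tilde g(-|x|)=g(x)$ as $t\to0$. So the semigroup is Feller.

Let $f\in\Dom(L)$ and $g:=\frac12f-Lf\in C_0$, so that
$f=\int_0^\infty e^{-t/2}\,T_tg\,{\rm d}t$. Since
$\int_0^\infty e^{-t/2}\varphi_t(x)\,{\rm d}t=e^{-|x|}$, formula \eqref{dens}
yields
$$
f(x)=u(x)+\gamma\kappa(x)\int_\mr\sign(y)e^{-|y|}g(y)\,{\rm d}y,
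\qquad u(x):=\int_\mr e^{-|x-y|}g(y)\,{\rm d}y.
$$
Here $u\in C_0$, and differentiation gives
$$
u'(x)=\int_\mr\sign(y-x)e^{-|x-y|}g(y)\,{\rm d}y,\qquad u''=u-2g.
$$
Therefore $u\in\cC$, $f=u+c\kappa$ with $c=\gamma u'(0)$, and
$Lf=\frac12f-g=\frac12(u''+c\kappa)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{taylor}]
(a) For $x\notin A$ we have $\Delta F^\ve(x)=\me F(\ve x+\ve\xi)-F(\ve x)$.
Expand to second order and use $\me\xi=0$ and $n\ve^2\me\xi^2=1$. This gives
$$
\big|n\Delta F^\ve(x)-\tfrac12F''(\ve x)\big|
\leq\tfrac12\sup_{|y-z|\leq(2m+1)\ve}|F''(y)-F''(z)|,
$$
and the right-hand side tends to $0$ because $F''$ is uniformly continuous.

(b) The quotient $\ve^{-1}\big(F(\ve j+\ve\eta_j)-F(\ve j)\big)$ tends to
$F'(0)\eta_j$, and its absolute value is at most $\|F'\|\,|\eta_j|$. The claim
follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{harm}]
For $\phi:A\to\mr$ put $H\phi(x):=\me_x\phi(X(\tau))$, $x\in\mz$. Then
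$\|H\phi\|\leq\|\phi\|$ and $H\phi=\phi$ on $A$. The Markov property at time
$1$ gives $\me_xH\phi(X(1))=\me_x\phi(X(\alpha_1))$. Since $\alpha_1=\tau$ when
$X(0)\notin A$, it follows that
\begin{equation}\label{H}
\Delta H\phi=0\ \text{ off }A,\qquad \Delta H\phi=(Q-I)\phi\ \text{ on }A.
\end{equation}

(a) The bound on $V$ holds because $|X(\tau)|\leq m$. Let
$h(x):=x-\me_xX(\tau)$. By \eqref{H} and $\me\xi=0$, we have $\Delta h=0$ off
$A$. Both $V$ and $h$ vanish on $A$, while for $x\notin A$ the variable
$x-X(\tau)$ has the sign of $x$. Hence $V(x)=h(x)$ for $x\geq-m$, and
$V(x)=-h(x)$ for $x\leq m$. By \eqref{ass}, a step from $x>m$ ends in
$[-m,\infty)$, so $\Delta V(x)=\Delta h(x)=0$. In the same way
$\Delta V(x)=-\Delta h(x)=0$ for $x<-m$. Finally, for $j\in A$ the Markov
property at time $1$ gives
$$
\Delta V(j)=\me_jV(X(1))=\me_j|X(1)-X(\alpha_1)|,
$$
whence $\pi(\Delta V)=b$.

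(b) Since $Q$ is a finite irreducible stochastic matrix, the kernel of $Q-I$
consists of the constants. So the range of $Q-I$ has codimension one in
$\mr^A$. As $\pi Q=\pi$, this range is contained in the hyperplane
$\{r:\pi(r)=0\}$, and therefore equals it. Let $G$ be a linear right inverse
of $Q-I$ on this hyperplane, and let $K$ be its norm. By \eqref{H}, the
function $\psi:=H(Gr)$ has the required properties.
\end{proof}

\end{document}
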